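# The Chekanov–Eliashberg algebra deformed to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dukic deformed the Chekanov–Eliashberg algebra of a Legendrian knot in $\mathbb R^3$ to first order in the Euler characteristic. We extend her complex to all orders and to links, and prove that the extension is a Legendrian isotopy invariant. No completion is needed, and constant loops are retained.

## 1. Introduction

### Known results

The Chekanov–Eliashberg algebra $(A,\partial)$ counts disks with one positive puncture [Ch]. Ng added disks with several positive punctures, for knots [N2] and, as an $L_\infty$ structure, for links [N3]. Other theories counting disks appear in [Av, W].

The strongest result I know beyond disks is due to Dukic [D]. For a knot she constructs a second-order dg algebra on $A\oplus\hbar(A\otimes A^{\rm cyc})$. It counts disks with at most two positive punctures and annuli with one. Her main theorem says that front resolutions of isotopic knots give stable tame equivalent algebras, and hence isomorphic homology. She leaves more general curves to future work. Higher-genus Legendrian SFT is outlined in [CL] and, for conormal tori, in [EN], but I know of no construction with proofs.

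### The new result

Let $\Lambda$ be an oriented Legendrian link with a Maslov potential and one base point on each component. Regard $A$ as a path algebra over $\mathbb Q$. It has an idempotent $e$ for each component, an arrow $q$ for each Reeb chord (from its upper to its lower end), and an invertible loop $t$ for each base point. Paths are composed from left to right.

Let $\langle A\rangle$ be the space of graded cyclic words, with $\langle w\rangle$ in degree $|w|-1$. Let $|u|=-2$, and put
$$C(\Lambda)=\mathbb Q[u]\otimes\operatorname{Sym}\langle A\rangle\otimes\bigoplus_e eAe .$$
A monomial consists of one open string and any number of closed strings. Give each factor $\langle w\rangle$ *weight* 1 and give $u$ weight 2. Let $C_{\ge n}$ be the part of weight at least $n$. For a knot, $C/C_{\ge2}$ is Dukic's space, via
$$\hbar(v\otimes w)=(-1)^{|w|}\langle w\rangle v. \tag{1.1}$$

An *elementary equivalence* is a $\mathbb Q[u]$-linear, degree-preserving, filtered chain map that is a quasi-isomorphism on $C$ and on every $C/C_{\ge n}$, and that has one of these forms:

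1. it is induced by multiplying a chord by $t^{\pm1}$;
2. it is the exponential of a locally nilpotent differential operator, and is an elementary automorphism of $A$ in weight 0;
3. it is a map of the second form followed by setting two chords to zero.

Zigzags of these maps are our all-orders version of stable tame equivalence. Recall that every Legendrian link has a plat front, whose resolution [N1] is a Lagrangian diagram of the link.

**Theorem.** *For every resolved plat $\Lambda$, formula (4.4) defines a $\mathbb Q[u]$-linear operator $d=\partial+\Delta$ of degree $-1$ on $C(\Lambda)$. Here $\partial$ is induced by the Chekanov–Eliashberg differential, and $\Delta$ raises weight by one. Moreover:*

**(a)** *$d^2=0$.*

**(b)** *Legendrian isotopic plats, with corresponding Maslov potentials, have complexes joined by a finite zigzag of elementary equivalences. In particular, the $\mathbb Q[u]$-module $H_*(C)$ and the whole tower $H_*(C/C_{\ge n})$, $n\ge1$, are invariants.*

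**(c)** *For a knot, $C/C_{\ge2}$ is Dukic's second-order dg algebra.*

**(d)** *Every connected holomorphic curve on $\mathbb R\times\Lambda$ with nonconstant Lagrangian projection has index at least $1-\chi$. The curves of index zero are exactly the disks counted by $d$.*

So Dukic's invariant is level $n=2$ of the tower, for knots. The levels $n\ge3$, the untruncated complex, and the extension to links are new. Parts (a) and (b) do not use the results of [D]. Section 8 shows that the first new level already carries a nonzero obstruction.

The construction is algebraic. I do not construct higher-genus moduli spaces for arbitrary Lagrangian diagrams. Nor do I claim an example of links distinguished by $C$ but not by $A$.

The product in Section 2 is an odd-trace version of the Moyal product of Ginzburg and Schedler [GS]. Odd traces are used in this way in [B, ANPS]. The string Hamiltonian has the Fock–Rosly form of [ANPS] and encodes Ng's string differential [N2]. The left-to-right recursion quantizes the half-disk constructions of [Si, W].

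## 2. A Weyl algebra of words and traces

Chords and the loops $t$ are called *positions*. In Sections 2 and 3, $q$ denotes any position. For each $q$, adjoin a *partner* arrow $p$ in the opposite direction, with $|p|=-1-|q|$ and weight 1. Let $B$ be the resulting path algebra, and put
$$\mathbb W=\mathbb Q[u]\otimes\operatorname{Sym}\langle B\rangle\otimes B\ \supset\ \mathbb F=\mathbb Q[u]\otimes\operatorname{Sym}\langle A\rangle\otimes A .$$

Elements of $\mathbb F$ are *states*. Elements of $\mathbb Q[u]\otimes\operatorname{Sym}\langle B\rangle$ are *scalars*. They are graded central, and we set $\langle\lambda w\rangle=\lambda\langle w\rangle$ for a scalar $\lambda$. A *constant* is a polynomial in $u$ and the odd elements $\varepsilon_e=\langle e\rangle$. All commutators are graded.

Two marked partner letters $\ell,\ell'$ in a monomial are *contracted* by the rules
$$\langle v\ell\rangle\,\ell'\mapsto u\,v,\qquad \ell\,v\,\ell'\mapsto(-1)^{|\ell|(|v|+1)}\langle v\rangle e, \tag{2.1}$$
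where $\ell$ starts at $e$. Either partner may play the role of $\ell$. The rules may be applied anywhere, including inside a trace, after moving scalars and rotating traces with Koszul signs.

**Lemma 2.1.** *Contraction is well defined, and contractions of disjoint pairs commute.*

*Proof.* By substitution, it suffices to treat a monomial in which every gap next to a marked letter is filled by its own new letter. A contraction joins the gap before $\ell$ to the gap after $\ell'$, and vice versa. So any two procedures give the same monomial up to sign, and this monomial has no empty trace.

To compare signs, evaluate in $K\oplus K\theta$. Here $K$ is a free graded-commutative $\mathbb Q[u]$-algebra, $\theta$ has degree $-1$ and graded-commutes with $K$, and $\theta^2=u/2$. Put $\langle v_0+v_1\theta\rangle=uv_1$. Send each letter $\ell$ to $\ell_0+\ell_1\theta$, with $\ell_0,\ell_1$ free generators.

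For a marked pair, consider the degree-zero operation
$$\ell_1\ell'_0\mapsto1,\qquad \ell'_1\ell_0\mapsto1,\qquad \ell_0\ell_0'\mapsto0,\qquad \ell_1\ell_1'\mapsto0,$$
extended linearly over the other generators. It satisfies both rules (2.1); for the second, use $[v,\theta]=\langle v\rangle$. These operations commute, and our monomial evaluates to a nonzero element. Hence the signs agree. ∎

Take several copies of the alphabet. Let $\Gamma_{ij}$ be the sum of all contractions of a letter $p$ from copy $i$ with its partner from copy $j$. As in differentiation, $t^{-1}$ is contracted by replacing it with $-t^{-1}tt^{-1}$ and marking the middle letter. The $\Gamma_{ij}$ commute. Define
$$v\star w=\exp\big(\tfrac12(\Gamma_{12}-\Gamma_{21})\big)\,v^{(1)}w^{(2)},$$
identifying the copies afterwards.

Both triple products are given by $\exp\big(\frac12\sum_{i<j}(\Gamma_{ij}-\Gamma_{ji})\big)$, so $\star$ is associative. It preserves degree and weight. By induction on the number of $p$'s, the letters generate $\mathbb W$ under $\star$ and traces.

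We freely adjoin *spectators*, which are extra letters not contracted by the $\Gamma_{ij}$. In an identity, a spectator may be replaced by a word whose letters have no partners in that identity.

For a scalar $G$, put $\{G,w\}=u^{-1}[G,w]_\star$. Only odd numbers of contractions contribute, and the first contraction supplies the factor $u$. The map $\{G,\cdot\}$ is a $\star$-derivation that commutes with traces. For a spectator $y$,
$$\{\langle yp\rangle,q\}=y,\qquad\{\langle yq\rangle,p\}=-y. \tag{2.2}$$

We say that $v,w$ *commute entrywise* if $\{\langle yv\rangle,w\}=0$. Equivalently, $\{\langle yv\rangle,\langle zw\rangle\}=0$ for spectators $y,z$. This relation is symmetric and is preserved by $\star$-products in either argument.

The *normal symbol* $\operatorname{no}(w)=\exp(\frac12\Gamma_{11})w$ satisfies
$$\operatorname{no}(v\star w)=\exp(\Gamma_{12})\operatorname{no}(v)^{(1)}\operatorname{no}(w)^{(2)}. \tag{2.3}$$
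Put $\operatorname{vac}(w)=\operatorname{no}(w)|_{p=0}$. By (2.3), $\ker\operatorname{vac}$ is a left ideal. Thus $\mathbb W$ acts on $\mathbb F\cong\mathbb W/\ker\operatorname{vac}$ by $v\cdot w=\operatorname{vac}(v\star w)$.

**Lemma 2.2.** *Let $v,w\in e\mathbb We$, with $v$ odd. Suppose that $\{\langle yv\rangle,w\}=a\,yw+b\,wy$ for a degree-zero spectator $y$ and $a,b\in\mathbb Q$. Then*
$$\langle[v,w]_\star\rangle=(b-a)\,\varepsilon_e\langle w\rangle .$$

*Proof.* Adjoin a spectator $y^*$ of degree $-1$, and use (2.1) to contract it with $y$ in $\langle\{\langle yv\rangle,y^*w\}\rangle$. The first rule gives $\langle[v,w]_\star\rangle$. The same expression equals $a\langle y^*yw\rangle+b\langle yy^*w\rangle$, and the second rule gives $(b-a)\varepsilon_e\langle w\rangle$. ∎

## 3. The string Hamiltonian

Cut each component at its base point, obtaining an oriented interval from $t^-$ to $t^+$. A chord $q$ has an upper end $q^+$ and a lower end $q^-$. All these points are called *sites*. Every position $q$ runs from $q^+$ to $q^-$, and its partner runs back. Put
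$$\mu_{q^+}=qp,\qquad\mu_{q^-}=-pq,\qquad\mu=\sum_\sigma\mu_\sigma .$$

By (2.2), the derivation $\{\langle y\mu_\sigma\rangle,\cdot\}$ acts on letters by
$$\ell\mapsto y\ell\ \text{ if $\ell$ starts at }\sigma,\qquad \ell\mapsto-(-1)^{|y||\ell|}\ell y\ \text{ if $\ell$ ends at }\sigma, \tag{3.1}$$
and kills the other letters. Hence $\{\langle y\mu\rangle,w\}=[y,w]$, and every scalar of $\mathbb W$ commutes with $\mu$.

If the site $q^\pm$ lies on the component $e$ and $q^\mp$ lies on $e'$, then
$$\operatorname{vac}\mu_{q^\pm}=\tfrac12(-1)^{|q|}\varepsilon_{e'}\,e. \tag{3.2}$$

For a point $P$ of the cut link, define
$$H_{\rm str}=\tfrac12\sum_{\sigma<\sigma'}\langle\mu_\sigma\mu_{\sigma'}\rangle,\qquad Q_{\rm str}=\{H_{\rm str},\cdot\},\qquad M(P)=\tfrac12\sum_\sigma\operatorname{sgn}(P-\sigma)\,\mu_\sigma .$$
The sums compare only points on the same component, and $\operatorname{sgn}0=0$. Note that $\operatorname{vac}H_{\rm str}$ is a constant.

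**Lemma 3.1.** *If a letter $\ell$ runs from $\sigma$ to $\sigma'$, then*
$$Q_{\rm str}\ell=M(\sigma)\star\ell-(-1)^{|\ell|}\ell\star M(\sigma'). \tag{3.3}$$
*Moreover, $Q_{\rm str}^2=-\frac14[\mu\star\mu,\cdot\,]_\star$.*

*Proof.* It suffices to check the letters $q$ and $p$. With ordinary products, (3.3) follows from (3.1). Passing to $\star$ affects only $\mu_{\sigma'}$ in $M(\sigma)$ and $\mu_\sigma$ in $M(\sigma')$, which have opposite coefficients. The two corrections
$$\mu_{\sigma'}\star\ell-\mu_{\sigma'}\ell=\tfrac12(-1)^{|\ell|}\langle\ell\rangle e,\qquad \ell\star\mu_\sigma-\ell\mu_\sigma=-\tfrac12\langle\ell\rangle e$$
therefore cancel.

In the rest of the proof all products are $\star$-products. Up to odd constants, $\mu_{q^+}=q\star p$ and $\mu_{q^-}=-p\star q$. It follows that $Q_{\rm str}\mu_\sigma=[M(\sigma),\mu_\sigma]$ and $\mu_\sigma^2\ell=\ell\mu_{\sigma'}^2$.

Write $s_{\sigma\tau}=\operatorname{sgn}(\sigma-\tau)$. The coefficient of $\mu_\tau\mu_{\tau'}$ in $F(\sigma)=Q_{\rm str}M(\sigma)-M(\sigma)^2$ is
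$$\tfrac14(s_{\sigma\tau}s_{\tau\tau'}+s_{\tau\tau'}s_{\tau'\sigma}+s_{\tau'\sigma}s_{\sigma\tau}).$$
This is $0$ if the three sites coincide, and $-\frac14$ otherwise. So $F(\sigma)=\frac14(\mu_\sigma^2-\mu^2e)$, and
$$Q_{\rm str}^2\ell=F(\sigma)\ell-\ell F(\sigma')=-\tfrac14[\mu^2,\ell].$$

Both sides of the claimed identity are derivations. The identity passes to traces because $[\mu^2,\langle w\rangle]=0$ and, by Lemma 2.2,
$$\langle[\mu^2,w]\rangle=\langle[\mu,[\mu,w]]\rangle=4\varepsilon_e^2\langle w\rangle=0\qquad(w\in e\mathbb We).\quad∎$$

A *broken path* is a path on $\Lambda$ that may jump along chords. Its *$\star$-word* is the $\star$-product of the letters recording its jumps and its passages through base points.

**Lemma 3.2.** *Let $w$ be the $\star$-word of a broken path that leaves a non-site $P$ on one side, returns to $P$ from the other side, and does not otherwise meet $P$. Then $\langle[M(P),w]_\star\rangle=0$.*

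*Proof.* Compute $\{\langle yM(P)\rangle,w\}$ by (3.1). The two insertions between consecutive letters cancel, since the arc joining them avoids $P$. The first and last sites lie on opposite sides of $P$. The result is therefore $\pm\frac12(yw+wy)$, and Lemma 2.2 applies. ∎

## 4. The disk Hamiltonian and the differential

### One-sided diagrams

A *one-sided diagram* begins on the left with unnested left caps. It continues with crossings, base points and right caps, in any order. At each crossing the descending strand is on top. We use two kinds.

- **Type L:** the resolution of a front whose left cusps are unnested and precede all other singularities. Each right cusp becomes a *loop*, that is, a crossing followed by a right cap.
- **Type R:** the resolution of a front whose right cusps are unnested and follow all other singularities, rotated by $\pi$ in the plane.

A plat gives a diagram of each type. Lemma 5.1 will show that the two have the same Hamiltonian.

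### Absorbing the signs

A *strand* is a maximal arc without caps or base points. The Maslov potential assigns an integer $m_i$ to each strand. We take $m_i$ even exactly on strands oriented to the right. It drops by one when a cap is traversed counterclockwise. A position from strand $a$ to strand $b$ has degree $m_a-m_b$. Put $o_i=(-1)^{m_i}$.

For each strand, adjoin a vertex $e_i$ and an invertible spectator $s_i$ of degree $-m_i$ from $e_i$ to its component. At a crossing with overstrand $a$ and understrand $b$, replace $q,p$ by the *shifted letters*
$$(-1)^{m_am_b}s_aqs_b^{-1},\qquad(-1)^{m_am_b}s_bps_a^{-1}.$$
We keep the names $q,p$. They now have degrees $0$ and $-1$. They still obey (2.1), because $\langle sws^{-1}\rangle=(-1)^{|s|(|w|+1)}\langle w\rangle$.

To a cap running counterclockwise from $i$ to $j$, assign the invertible arrow $o_js_is_j^{-1}$ of degree $-1$. We call it $\xi$ for a left cap and $\eta$ for a right cap. Writing $\varepsilon_i=\langle e_i\rangle$, we have $\varepsilon_i+\varepsilon_j=0$ at a cap. To a base point with strand $i$ on its left and $j$ on its right, assign $g=s_it^{o_i}s_j^{-1}$, extended by the identity on the other strands.

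For a vertical line meeting the strands at points $P_i$, define the diagonal matrix
$$\mathsf M=\sum_i\big(o_i\,s_iM(P_i)s_i^{-1}+\rho_ie_i\big),\qquad\rho_i=\tfrac14\Big(\sum_{j\text{ below }i}\varepsilon_j-\sum_{j\text{ above }i}\varepsilon_j\Big).$$

**For the rest of this section, products are $\star$-products.** A prime denotes the value just to the right of a crossing, cap or base point. We have
$$\begin{aligned}&\text{crossing:}&&\mathsf M'-\mathsf M=[q,p],\quad Q_{\rm str}q=\mathsf Mq-q\mathsf M',\quad Q_{\rm str}p=[\mathsf M,p]=[\mathsf M',p];\\&\text{cap:}&&[\mathsf M,\xi]=0,\quad[\mathsf M,\eta]=0;\\&\text{base point:}&&Q_{\rm str}g=\mathsf Mg-g\mathsf M'.\end{aligned} \tag{4.1}$$

To check the first line, note that $q\star p$ and $p\star q$ differ from the ordinary products by $-\frac12\varepsilon_be_a$ and $-\frac12\varepsilon_ae_b$. The jumps of $\rho_a,\rho_b$ supply exactly these terms. Also $\rho_a+\rho_a'=\rho_b+\rho_b'$. So (3.3) reads $Q_{\rm str}\ell=\frac12[\mathsf M+\mathsf M',\ell]$ for $\ell=q,p$, which gives the other two formulas.

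The two strands of a cap have opposite $o_i$ and equal $\rho_i$, which gives the second line. A cap does not change the other entries of $\mathsf M$. The third line follows from (3.3) and $\mu_{t^+}t+t\mu_{t^-}=0$.

### The recursion

Moving a vertical line from left to right, we construct a scalar $H$ of degree $-3$ and a strictly upper triangular matrix $\alpha$ of degree $-1$. Strands are ordered from top to bottom, and $\alpha_{ij}=e_i\alpha e_j$.

Start with $\alpha=\sum\xi$ and $H=H_{\rm str}$. At a base point, replace $\alpha$ by $g^{-1}\alpha g$. At a crossing or right cap, replace $\alpha$ by $\alpha'$ and add $Y$ to $H$, as follows.

At a crossing with overstrand $a$ and understrand $b$,
$$\alpha'=(1-q)(\alpha-\alpha_{ab})(1+q)-p,\qquad Y=\langle\alpha_{ab}\,p\rangle. \tag{4.2}$$

At a right cap with upper strand $k$ and lower strand $l$, let $U$ and $L$ be the sets of strands above and below it. Then
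$$\alpha'=\alpha_{UU}+\alpha_{LL}+\alpha_{UL}+\alpha_{Uk}\,\eta^{-1}\alpha_{lL},\qquad Y=\langle\alpha_{kl}\,\eta\rangle. \tag{4.3}$$

Each $\alpha_{ij}$ is a signed sum of $\star$-words of broken paths from $P_i$ to $P_j$ that stay to the left of the line.

**Proposition 4.1.** *At every stage, with $Q=\{H,\cdot\}$, the following hold.*

- **(L)** *$\{\langle y\alpha\rangle,\alpha\}=[y,\alpha]_+$ for every strictly lower triangular spectator $y$. The subscript $+$ denotes the strictly upper triangular part.*
- **(M)** *$Q\alpha=\alpha^2+[\mathsf M,\alpha]$.*
- **(H)** *$\{H,H\}=\{H_{\rm str},H_{\rm str}\}$.*

*Proof.* Initially (H) is trivial, and both sides of (L) and (M) vanish. Base points preserve all three statements by (4.1).

*Crossings.* Put $g=1+q$, $\alpha^\circ=\alpha-\alpha_{ab}$ and $\gamma=g^{-1}\alpha^\circ g$, so that $\alpha'=\gamma-p$. Neither $\alpha$ nor the earlier terms $Y$ contain $q$ or $p$.

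For (L), first let $y$ run from $a$ to $b$. Then $\langle y\alpha'\rangle=-\langle yp\rangle$ acts by $q\mapsto-y$. So it sends $\alpha'$ to $[y,\gamma]=[y,\alpha']_+$.

If $y$ has no such entry, then $\langle y\alpha'\rangle=\langle gyg^{-1}\alpha\rangle$, which kills $q$. By (L) for $\alpha$, it sends $\gamma$ to $[y,\gamma]_+$ with the $(b,a)$ entry omitted. By (2.2), it sends $-p$ to that entry. The sum is $[y,\gamma]_+=[y,\alpha']_+$.

For (M), let $Q'=Q+\{Y,\cdot\}$. We have $\{Y,q\}=\alpha_{ab}$, and (L) gives $\{Y,\alpha^\circ\}=-[p,\alpha^\circ]$. Put $D=\mathsf M+\alpha_{ab}-p$ and $D'=\mathsf M'-p$. Then (M) and (4.1) give
$$Q'\alpha^\circ=(\alpha^\circ)^2+[D,\alpha^\circ],\qquad Q'g=Dg-gD',\qquad Q'p=[\mathsf M',p].$$
Hence $Q'\gamma=\gamma^2+[D',\gamma]$. Since $p^2=0$, this proves (M) for $\alpha'$.

*Caps.* Statement (L) is equivalent to
$$\{\langle y\alpha\rangle,\langle z\alpha\rangle\}=-\langle[y,z]\alpha\rangle,$$
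in which $y$ and $z$ may be interchanged.

If $y$ lies in the block $UU$ or $LL$, then $\langle y\alpha'\rangle=\langle y\alpha\rangle$. It acts on $\alpha_{Uk}\eta^{-1}\alpha_{lL}$ by the commutator with $y$, as required. It remains to treat $y,z$ both in the block $LU$. By (L), all entries of $\alpha_{UL},\alpha_{Uk},\alpha_{lL}$ commute entrywise, so both sides vanish.

For (M), statement (L) gives $\{Y,\alpha\}=-[\eta,\alpha]_+$. The blocks $UU$ and $LL$ are unaffected. Put $D_U=(\mathsf M+\alpha)_{UU}$ and $D_L=(\mathsf M+\alpha)_{LL}$. Then
$$\begin{aligned}Q'\alpha_{Uk}&=D_U\alpha_{Uk}+\alpha_{Uk}\mathsf M_k-\alpha_{Ul}\eta,\\ Q'\alpha_{lL}&=\mathsf M_l\alpha_{lL}+\alpha_{lL}D_L-\eta\alpha_{kL},\\ Q'\alpha_{UL}&=D_U\alpha_{UL}+\alpha_{UL}D_L+\alpha_{Uk}\alpha_{kL}+\alpha_{Ul}\alpha_{lL}.\end{aligned}$$
Using $[\mathsf M,\eta^{-1}]=0$, we obtain $Q'\alpha'_{UL}=D_U\alpha'_{UL}+\alpha'_{UL}D_L$, which is (M).

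*Statement (H).* In both cases $Y=\langle w\rangle$, with $w=\alpha_{ab}p$ or $w=\alpha_{kl}\eta$. Statement (L) gives $\{Y,Y\}=0$. The two strands are adjacent, so (M) and (4.1) give $Qw=[\mathsf M,w]$. The paths in $w$ leave $P_a$ (respectively $P_k$) to the left and return from the right. By Lemma 3.2, $\{H,Y\}=\langle[\mathsf M,w]\rangle=0$. ∎

### The differential

From now on, $H$ is the final Hamiltonian. Assign positive integer *heights* to the chords. Give each $p$ the negative of the height of its partner, and give all other symbols height 0. Contractions preserve height.

We can choose the heights so that every monomial of every $Y$ has negative height.

- In type L, choose them from left to right, each larger than the height of every monomial of the current $\alpha$. The cap terms are $-\langle p\eta\rangle$, up to factors $t^{\pm1}$.
- In type R, we have $\alpha=-\sum p$ after the loops. Choose each later height so small that all monomials of $\alpha$ keep negative height. Finally, clear denominators.

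States have nonnegative height, so $\operatorname{vac}H=\operatorname{vac}H_{\rm str}$ is a constant.

Put $\widehat Q=\{H,\cdot\}-\frac12[\mu,\cdot]$. Since $\{H,\mu\}=0$, statement (H) and Lemma 3.1 give
$$\widehat Q^2=Q_{\rm str}^2+\tfrac14[\mu^2,\cdot]=0.$$
The elements $\operatorname{vac}H$ and $\operatorname{vac}\mu$ are constant on each component, so $\widehat Q$ preserves $\ker\operatorname{vac}$. It therefore induces a differential on $\mathbb F$. On $C\subset\mathbb F$ this is
$$dw=\operatorname{vac}(\widehat Qw)=u^{-1}(H-\operatorname{vac}H)\cdot w-\tfrac12(\mu-\operatorname{vac}\mu)\cdot w. \tag{4.4}$$
It does not decrease weight. This proves **(a)**, for all diagrams of type L or R.

## 5. Plats, and comparison with Dukic's algebra

A *monotone disk* is a disk with convex corners bounded by an upper and a lower $x$-monotone path that meet only at their ends. Choose a starting point on its boundary and read its word counterclockwise. Let $\epsilon_1=+1$ if the boundary follows the orientation of $\Lambda$ at that point, and $\epsilon_1=-1$ otherwise.

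At each crossing, give one quadrant the sign $-1$ and the others $+1$. The negative quadrant lies to the right of both oriented strands at an even crossing, and to the left of both at an odd crossing.

**Lemma 5.1.** *For a plat, read as either type, we have in the original letters*
$$H=H_{\rm str}+\sum_{\text{monotone disks}}\epsilon_1\cdot\Big(\prod\text{corner signs}\Big)\,\langle\text{word}\rangle .$$

*Proof.* All caps are at the ends, so the quadratic term in (4.3) never reaches $H$. Rule (4.2) builds each monotone disk once. It contributes a sign $-1$ for each corner on the upper path, and another if the left end is a crossing. No such word contains two partner letters, so its $\star$-products are ordinary products.

Start the word at the right end. Let $o$ and $o'$ be the values of $o_i$ on the first and last strands of the upper path. Removing the $s_i$ from the trace gives a factor $o=-\epsilon_1$. A left cap contributes $-o'$, and a right cap contributes $o$.

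Multiply by $1=oo'\prod o_ao_b$, where the product runs over the upper corners. The coefficient becomes $\epsilon_1$ times a product of local signs. Caps contribute $+1$. The left, right, top and bottom quadrants contribute, respectively,
$$(-1)^{m_am_b}\cdot(o_a,\ o_b,\ 1,\ -o_ao_b).$$
For each of the four parities of $(m_a,m_b)$, this is the stated rule.

Finally, $\epsilon_1\langle\text{word}\rangle$ does not depend on the starting point, because passing an odd letter changes the sign of both factors. The formula is thus invariant under rotation of the plane. ∎

A monotone disk has one or two positive corners. So $H$ has terms of weights 2 and 3 only, and $d=\partial+\Delta$ as claimed.

**Proof of (d).** Let a curve have $k$ positive punctures. Let $n\ge0$ be the sum, over all caps, of the multiplicity with which its projection covers the region inside the cap. The region outside every cap is unbounded and has multiplicity 0. So $n$ is also the signed number of counterclockwise passages of the boundary through caps.

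Using shifted letters, we see that the boundary words have total degree $-k-n$. The index is minus this degree, minus $1+\chi$. This is the formula in [D, §2.1] for disks and annuli, and Riemann–Roch in general. Thus
$$\operatorname{ind}=k+n-1-\chi .$$

The rightmost point of the projection is either a cap or a crossing at which only the left quadrant is covered. In the second case there is a positive puncture at that crossing. The leftmost point is treated in the same way. Hence $k+n\ge2$, and $\operatorname{ind}\ge1-\chi$.

So index zero forces a disk with $k+n=2$. Index-zero disks correspond to immersed polygons with convex corners [D, §4.2]. On the boundary of such a polygon, $x$ has exactly $k+n$ local extrema. The polygons are therefore precisely the monotone disks. ∎

**Proof of (c).** We use the original letters and compare with [D, §4.2]. By (d), there are no annuli.

Dukic's disk signs have the form in Lemma 5.1. The negative quadrant lies to the right of both strands for one parity of crossing and to the left for the other. Interchanging the two parities amounts to negating every chord and its partner, so this choice is immaterial.

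Modulo weight 2, $d$ acts on a word in two ways. It applies $d$ to one letter, or it contracts a letter $p_j$ in $\widehat Qq_i$ with a later letter $q_j$. Consider a term $v_1p_jv_2$ of $\widehat Qq_i$, and suppose that a word $w$ stands between $q_i$ and $q_j$. By (2.1), the effect of $w$ is to replace $\hbar(v_1\otimes v_2)$ by $(-1)^{|w|(|q_j|+|v_1|)}\hbar(v_1\otimes v_2w)$. This is Dukic's Leibniz rule for the antibracket. So it suffices to compare the terms for one and two generators.

A disk $\langle wp_j\rangle$ contributes $w$ to $dq_j$. A disk $\langle w_1p_iw_2p_j\rangle$ contributes $(-1)^{(|q_i|+1)|w_1|}\hbar(w_2\otimes w_1)$ to $d(q_iq_j)$. These are her disk terms.

Let $\delta(\sigma,\tau)$ be $1$, $\frac12$ or $0$ according as $\sigma>\tau$, $\sigma=\tau$ or $\sigma<\tau$. Treat $t$ as one of the $q_i$, and write $i^\pm$ for the sites of $q_i$. The string part of $\widehat Qq_i$ is
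$$-\sum_\sigma\delta(\sigma,i^+)\,\mu_\sigma\star q_i+(-1)^{|q_i|}\sum_\sigma\delta(\sigma,i^-)\,q_i\star\mu_\sigma. \tag{5.1}$$
Contracting with a following $q_j$ gives $\hbar$ times
$$\begin{aligned}&\delta(j^+,i^+)\,q_j\otimes q_i-\delta(j^+,i^-)\,q_iq_j\otimes1\\&\qquad+(-1)^{|q_i||q_j|}\big(\delta(j^-,i^-)\,q_i\otimes q_j-\delta(j^-,i^+)\,1\otimes q_jq_i\big).\end{aligned}$$
This is her $d_f(q_i,q_j)$, including the case $i=j$ and the cases involving $t$.

Finally, $(\mu_\sigma-\operatorname{vac}\mu_\sigma)\cdot q_i$ equals $-\hbar(q_i\otimes1)$ for $\sigma=i^+$, equals $\hbar(1\otimes q_i)$ for $\sigma=i^-$, and vanishes otherwise. By (3.2), applying $\operatorname{vac}$ to (5.1) gives
$$(l_i+\kappa_i)\,\hbar(q_i\otimes1)-\delta(i^-,i^+)\,\hbar(1\otimes q_i),$$
where
$$l_i=\tfrac12\sum_{j\ne i,\ \pm}(-1)^{|q_j|}\big(\delta(j^\pm,i^-)-\delta(j^\pm,i^+)\big).$$
Here $\kappa_i=\delta(i^+,i^-)$ if $q_i$ is even, and $\kappa_i=\delta(i^-,i^+)$ if $q_i$ is odd. This is her $d_f(q_i)$, and $l_i$ is her linking number. For $t$ it gives her formula $(\mathrm{tb}+1)\,\hbar(t\otimes1)$. ∎

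## 6. Local moves

Exchanging the order of two events on disjoint strands does not change the resulting $\alpha$ or $H$. Indeed, neither event changes the entry of $\alpha$ used in the other's $Y$. The updates (4.2) and (4.3) commute by associativity.

### Base points

**Lemma 6.1.** *Move a base point backwards past a site $\sigma$ of a chord $q$. Let $\varphi(q)=tq$ if $\sigma=q^+$, and $\varphi(q)=qt^{-1}$ if $\sigma=q^-$. Then $\varphi$ is an isomorphism of the complexes $C$.*

*Proof.* We use the original letters, and primes refer to the new base point. Write $v\approx v'$ if $\varphi(v\cdot w)=v'\cdot\varphi(w)$ for all states $w$, with spectators allowed.

This relation respects sums and $\star$. It also respects traces, and it can be tested on $\langle yv\rangle$. The reason is that taking a trace, and recovering $v$ from $\langle yv\rangle$, are both performed by contracting a pair of spectators, and this commutes with $\varphi$.

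The elements $u^{-1}\langle yp\rangle$ and $u^{-1}\langle y(\mu_\tau-\operatorname{vac}\mu_\tau)\rangle$ act on states as derivations. Put $c=\operatorname{vac}\mu_\sigma$ and $m=t\mu_\sigma t^{-1}$. The chain rule gives $p\approx pt^{-1}$ (respectively $p\approx tp$), and
$$\mu_\sigma\approx m,\qquad\mu_{t^-}\approx\mu_{t^-}+\mu_\sigma-c,\qquad\mu_{t^+}\approx\mu_{t^+}-m+c .$$
The other $\mu_\tau$ are unchanged. So $\mu\approx\mu$. Also $H-H_{\rm str}\approx H'-H'_{\rm str}$, because both are sums over the same broken paths with the same signs.

For $P$ on this component but outside the arc swept by the base point, we get $M(P)\approx M'(P)-c$. Let $P_1$ and $P_0$ lie just before and just after that arc. Then
$$\begin{aligned}M(\sigma)&=M(P_1)+\tfrac12\mu_\sigma,& Q_{\rm str}t&=(M(P_1)+\mu_\sigma)\star t-t\star M(P_0),\\ M'(\sigma)&=M'(P_0)-\tfrac12\mu_\sigma,& Q'_{\rm str}t&=M'(P_1)\star t-t\star(M'(P_0)-\mu_\sigma).\end{aligned}$$
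Substituting in (3.3) gives $Q_{\rm str}w\approx Q'_{\rm str}\varphi(w)-[c,\varphi(w)]$ for every position $w$, and hence for every state. The last term vanishes on $C$. Applying both sides to the state $1$ finishes the proof. ∎

From now on we keep base points away from the moves. We also use the following standard fact. Suppose that $X$ is an even scalar with $\operatorname{vac}X=0$, and that $u^{-1}X$ acts locally nilpotently on $\mathbb F$. Then conjugation by $E=\exp(u^{-1}X)$ acts as $\Phi=\exp\{X,\cdot\}$ on every element on which $\{X,\cdot\}$ is nilpotent. It fixes $\mu$, and $E(1)=1$.

### Triple points

**Lemma 6.2.** *A triple point move induces an isomorphism of complexes of the form $E$.*

*Proof.* Let the strands be $a,b,c$ from top to bottom. The shifted chords are $q_1:a\to b$, $q_2:b\to c$ and $q_3:a\to c$. They occur in the order $2,3,1$ in the first diagram and $1,3,2$ in the second.

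Take $X=\langle q_1q_2p_3\rangle$. It lowers the number of $q_3$'s in a state. The map $\Phi$ fixes all letters except
$$q_3\mapsto q_3+q_1q_2,\qquad p_1\mapsto p_1-q_2p_3,\qquad p_2\mapsto p_2-p_3q_1 .$$

Outside the $3\times3$ block, the two recursions conjugate $\alpha$ by $1+q_1+q_2+q_3$ and by $1+q_1+q_2+q_3+q_1q_2$. Inside it, they output $-p_1-p_2-p_3-p_3q_1$ and $-p_1-p_2-p_3+q_2p_3$. So $\Phi$ takes the first output to the second, and all later terms $Y$ correspond.

With $T=\langle q_3p_2p_1\rangle$, the local contributions to $H$ are
$$\langle\alpha_{ab}p_1+\alpha_{bc}p_2+(\alpha_{ac}+\alpha_{ab}q_2)p_3\rangle+T$$
and
$$\langle\alpha_{ab}p_1+\alpha_{bc}p_2+(\alpha_{ac}-q_1\alpha_{bc})p_3\rangle+T .$$
The map $\Phi$ matches the terms containing $\alpha$.

On each strand, two adjacent sites change order. The three corresponding terms of $H_{\rm str}$ sum to $-S$ in the first diagram and to $S$ in the second. With ordinary products,
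$$2S=\langle q_1p_1q_3p_3\rangle-\langle p_1q_1q_2p_2\rangle+\langle p_3q_3p_2q_2\rangle .$$
The rest of $H_{\rm str}$ is the same for both diagrams. It involves the local letters only through the sums $\nu_a,\nu_b,\nu_c$ of the two $\mu_\sigma$ on each strand. By (3.1), $\Phi$ fixes each $\nu_i$, and the $\nu_i$ commute entrywise with one another. So by Lemma 2.2, a term $\langle\nu_i\nu_j\rangle$ differs from $\langle\nu_i\star\nu_j\rangle$ only by a double contraction, which is a constant. Thus $\Phi$ fixes the rest of $H_{\rm str}$.

The single contractions in $\{X,T\}$ give $2S$, and the triple contraction gives a constant. Also $\{X,\cdot\}^3T=6\langle(q_1q_2p_3)^2\rangle=0$, since $q_1q_2p_3$ is odd. Therefore $\Phi(T-S)=T+S+\text{constant}$. Constants do not affect (4.4). ∎

### Cancelling two chords

Given two chords $q',q''$, let $\mathbb W'$ be the algebra without them and their partners. Let $I\subset\mathbb W$ consist of the elements whose normal symbol contains $q'$ or $q''$ in every monomial.

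By (2.3), $I$ is a right ideal, stable under traces and under left multiplication by $\mathbb W'$. Thus it is a two-sided ideal of the subalgebra $\mathbb W'+I$. Write $\equiv$ for congruence modulo $I$. Let $\pi$ be the map on states that sets $q'=q''=0$.

**Lemma 6.3.** *Let $H$ and $H'\in\mathbb W'$ be Hamiltonians of one-sided diagrams, and let $X$ be a scalar of degree $-2$. Suppose that:*

1. *$\Phi H\equiv H'+\text{constant}$, and $\mu\equiv\mu'$;*
2. *for some heights that are equal on $q'$ and $q''$, all monomials of $X$ and of $H-H_{\rm str}$ have negative height, except for one term $\pm\langle q''p'\rangle$ of $H$.*

*Then $\pi E$ is a quasi-isomorphism on $C$ and on every $C/C_{\ge n}$.*

*Proof.* Since $X$ lowers height, $E$ is defined. Elements of $I$ map states into $\ker\pi$. So condition 1 and (4.4) show that $\pi$ is a chain map for the differential $EdE^{-1}$.

Filter $\ker\pi$ by height. This filtration is exhaustive and bounded below. The associated graded differential is the sum of two parts. One is the derivation $\partial_0:q'\mapsto\pm q''$. The other is the string part, which preserves the number of occurrences of each chord.

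Fix the total number $N>0$ of occurrences of $q'$ and $q''$. Filtering by the number of $q'$ gives a finite filtration with graded differential $\partial_0$. The commutator of $\partial_0$ with the derivation $q''\mapsto q'$ is $\pm N$. So $\ker\pi$ is acyclic. Both derivations preserve weight, so the same proof applies to each truncation. ∎

**Lemma 6.4.** *Pushing a right cusp through a strand in type L, or a right cap through a strand in type R, changes the complex by elementary equivalences.*

*Proof.* In type L, first use Lemma 6.2 to move the crossing of the loop to the left of the two new crossings. In either type, the larger diagram then has a strand $r$ that crosses both strands $k,l$ of a cap, at $q_1$ and then $q_2$, just before the cap. We apply Lemma 6.3 with $q'=q_1$ and $q''=q_2$.

All products below are $\star$-products. Let $\alpha,\mathsf M,H_0$ be the data of the larger diagram just before the move, and put $Q=\{H_0,\cdot\}$. Let $U,L$ be the strands above and below $r,k,l$. Let $Y$ be the sum of the three local terms, and let $\beta$ be the output matrix. The blocks $UU$ and $LL$ are unaffected.

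*Case 1: the initial order is $r,k,l$.* Put $y=\eta^{-1}p_2$. The recursion gives
$$\begin{aligned}Y&=\langle\alpha_{rk}p_1\rangle+\langle(\alpha_{rl}-q_1\alpha_{kl})p_2\rangle+\langle(\alpha_{kl}-p_1q_2)\eta\rangle,\\ \beta_{Ur}&=\alpha_{Ur}-(\alpha_{Uk}+\alpha_{Ur}q_1)y,\\ \beta_{rL}&=\alpha_{rL}-q_1\alpha_{kL}-q_2\alpha_{lL},\\ \beta_{UL}&=\alpha_{UL}+(\alpha_{Uk}+\alpha_{Ur}q_1)\eta^{-1}\alpha_{lL}.\end{aligned}$$
Put $v=\alpha_{rk}$ and $X=-\langle vy\rangle$. By (L) and (2.2), $\Phi$ acts by
$$q_2\mapsto q_2-\alpha_{rk}\eta^{-1},\qquad\alpha_{Ur}\mapsto\alpha_{Ur}+\alpha_{Uk}y,\qquad\alpha_{kj}\mapsto\alpha_{kj}-y\alpha_{rj}\quad(j\in\{l\}\cup L).$$

*Case 2: the initial order is $k,l,r$.* Put $y=p_2\eta^{-1}$. Now
$$\begin{aligned}Y&=\langle\alpha_{lr}p_1\rangle+\langle(\alpha_{kr}+\alpha_{kl}q_1)p_2\rangle+\langle(\alpha_{kl}+q_2p_1)\eta\rangle,\\ \beta_{Ur}&=\alpha_{Ur}+\alpha_{Ul}q_1+\alpha_{Uk}q_2,\\ \beta_{rL}&=\alpha_{rL}-y(\alpha_{lL}-q_1\alpha_{rL}),\\ \beta_{UL}&=\alpha_{UL}+\alpha_{Uk}\eta^{-1}(\alpha_{lL}-q_1\alpha_{rL}).\end{aligned}$$
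Put $v=\alpha_{lr}$ and $X=\langle vy\rangle$. Then $\Phi$ acts by
$$q_2\mapsto q_2+\eta^{-1}\alpha_{lr},\qquad\alpha_{rL}\mapsto\alpha_{rL}+y\alpha_{lL},\qquad\alpha_{il}\mapsto\alpha_{il}-\alpha_{ir}y\quad(i\in U\cup\{k\}).$$

*The disk terms.* In both cases, $\Phi$ fixes $q_1,p_1,p_2$, the other entries of $\alpha$, and all later crossing letters. Substituting, and using $\langle\eta^{-1}w\eta\rangle=-\langle w\rangle$ for even $w$, we find that $\Phi Y\equiv\langle\alpha_{kl}\eta\rangle$. We also find that $\Phi\beta$ is congruent to the output (4.3) of the smaller diagram. Hence all later terms of the two Hamiltonians correspond modulo $I$.

*The term $H_0$.* Put $K=[q_1,p_1]+[q_2,p_2]$. By (4.1), $Qy=[\mathsf M+K,y]$. By (M), $Qv=[\mathsf M,v]$. Lemma 3.2 applies to $vy$, so
$$QX=\pm\langle v[K,y]\rangle .$$
If $q_i$ starts on strand $a$ and ends on $b$, then $p_iq_i\equiv-\varepsilon_ae_b$. In the two cases we obtain, respectively,
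$$\begin{aligned}{}[K,y]&=-p_1q_1y-yq_2p_2-yq_1p_1\equiv\varepsilon_ry-\varepsilon_ry=0,\\ [K,y]&=-p_1q_1y-p_2q_2y-yq_1p_1\equiv(\varepsilon_l+\varepsilon_k)y=0.\end{aligned}$$
So $QX\in I$. Next, $\{X,QX\}=\pm\langle(vy)^2\rangle$. This vanishes by Lemma 2.2, because $vy$ is odd and commutes entrywise with itself. Thus $\Phi H_0=H_0-QX\equiv H_0$.

The four new sites form two adjacent pairs. The two new chords have opposite parity before shifting. So by (3.2), the sum of the $\mu_\sigma$ in each pair lies in $I$. A term of $H_{\rm str}$ involving two new sites is congruent to a constant. This proves condition 1.

For condition 2, choose the heights as in Section 4, giving $q_1$ and $q_2$ a common value. This value is large in type L and small in type R. In type L, note that $\alpha_{kl}$ is minus the letter $p$ of the loop. The only exceptional monomial is the one in $Y$ containing $p_1$ and $q_2$. ∎

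Call a swallowtail *outward* if it lies above an arc that is the upper branch of its left cusp, or below an arc that is the lower branch. Here an arc is a smooth piece of the front running from cusp to cusp.

**Lemma 6.5.** *Adding an outward swallowtail at the far left of a plat gives a type L diagram whose complex maps to that of the plat by an elementary equivalence.*

*Proof.* The larger diagram begins with caps $\xi:1\to2$ and $\xi':3\to4$, followed by a crossing $q:2\to3$. On these four strands we then have $\alpha=\xi+\xi q+\xi'-q\xi'-p$. Next comes a loop, with crossing $c$ and cap $\eta$. There are two cases.

| Loop on strands | Local terms of $H$ | Output | $X$ | $\Phi(\text{output})\bmod I$ |
|---|---|---|---|---|
| $1,3$ | $\langle(\eta+\xi q)p_c\rangle$ | $-q\xi'$ | $-\langle\xi^{-1}\eta p\rangle$ | $\xi^{-1}\eta\xi'=o_4s_2s_4^{-1}$ |
| $2,4$ | $\langle(\eta-q\xi')p_c\rangle$ | $\xi q$ | $\langle\eta\xi'^{-1}p\rangle$ | $\xi\eta\xi'^{-1}=o_3s_1s_3^{-1}$ |

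We apply Lemma 6.3 with $q'=c$ and $q''=q$. Condition 2 holds with the heights of Section 4, taken equal on $c$ and $q$. The map $\Phi$ translates $q$ and sends the local terms into $I$. The last column is the cap arrow of the smaller diagram.

It remains to treat $H_{\rm str}$. Use the original letters and ordinary products. Then $|q|=0$, $|c|=1$, and $\Phi(q)=q\pm e$. The new sites are consecutive, in the order $q^+,c^+,c^-,q^-$ or its reverse.

Put $\nu=cp_c-p_cc$. The sum $qp-pq+\nu$ of the four new $\mu_\sigma$ is fixed by $\Phi$, and it lies in $I$ by (3.2). The terms involving two new sites sum to
$$\pm\tfrac12\big(\langle(qp+pq)\nu\rangle-\langle qppq\rangle-\langle cp_cp_cc\rangle\big),$$
which is congruent to a constant. The translation changes this sum by $\pm(\langle p\nu\rangle-\langle ppq\rangle)$. By (2.1), both traces are congruent to $\varepsilon_e\langle p\rangle$. Condition 1 follows. ∎

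## 7. Proof of invariance

By the Legendrian Reidemeister theorem [Sw], isotopic links have fronts related by planar isotopies and three kinds of move. Move I adds a swallowtail, move II pushes a cusp through a strand, and move III passes a triple point. We carry the Maslov potential along. Base points are immaterial by Lemma 6.1.

A *platting* of a front $F$ is obtained by pulling each left cusp to the far left and each right cusp to the far right, along thin $x$-monotone fingers in general position.

**All plattings of $F$ have equivalent complexes.** Suppose that two plattings have the same right fingers. Both arise from one front of type R by pulling left cusps. This is a sequence of planar isotopies and moves II within type R, so Lemma 6.4 applies. In the same way, plattings with the same left fingers are equivalent through type L. The two descriptions agree on plats by Lemma 5.1. We can therefore change the left fingers and then the right fingers.

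Write $[F]$ for the resulting equivalence class.

**Planar isotopies and moves II and III preserve $[F]$.** Fingers persist under small planar isotopies. For move II, let the finger begin with the given push. For move III, let the fingers avoid the triangle, and apply Lemma 6.2.

**Move I preserves $[F]$.** A small swallowtail slides along its arc, past crossings, by moves II and III. If it is outward, replace $F$ by a platting and slide the swallowtail to the far left. The resulting front is of type L. Its complex is equivalent to that of its own platting by Lemma 6.4, and to that of the original plat by Lemma 6.5.

Now suppose that the swallowtail lies above an arc that is the lower branch of its left cusp. First add an auxiliary swallowtail below the same arc, further to the left. This one is outward. To its right, the arc has become the upper branch of the new left cusp. So the desired swallowtail is now outward, and we add it. Finally, remove the auxiliary swallowtail, which is still outward. The remaining case follows by exchanging upper and lower.

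Thus $[F]$ is a Legendrian isotopy invariant. A plat is a platting of itself, so this proves **(b)** and completes the proof of the theorem. ∎

## 8. The first new level is nontrivial

Take the trefoil plat on four strands, with middle crossings $q_1,q_2,q_3$ of degree 0. Orient the middle strands to the right, and put the base point on the top strand. Since $\partial q_i=0$, the element $\langle q_1\rangle q_2=\hbar(q_2\otimes q_1)$ is a cycle in Dukic's complex.

The only disk containing $p_1$ is the bigon $\langle p_2p_1\rangle$. The relevant sites are ordered $q_1^+<q_2^-<q_1^-<q_2^+$. So the part of $\{H,\langle q_1\rangle\}$ containing $p_2$ is $\langle(1+q_2q_1)p_2\rangle$. Hence
$$d(\langle q_1\rangle q_2)=u(1+q_2q_1)+\text{terms with two traces}.$$

Setting $q_1=q_2=0$ reduces the differentials of the two cusp generators to $\pm1\pm q_3$ and $\pm1\pm t^{\pm1}q_3$. So there is an augmentation with $q_1=q_2=0$, and $1+q_2q_1$ is not a $\partial$-boundary. Since $\partial$ preserves the number of traces, the connecting map
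$$H_*(C/C_{\ge2})\longrightarrow H_{*-1}(C_{\ge2}/C_{\ge3})$$
is nonzero on this class. By part (b), this map is a Legendrian isotopy invariant. It is the obstruction to lifting a class in Dukic's homology to the next order.

## References

- [ANPS] A. Alekseev, F. Naef, J. Pulmann, P. Ševera, *Batalin–Vilkovisky structures on moduli spaces of flat connections*, arXiv:2210.08944.
- [Av] R. Avdek, *A filtered generalization of the Chekanov–Eliashberg algebra*, Quantum Topol. 17 (2026), 347–429.
- [B] S. Barannikov, *Noncommutative Batalin–Vilkovisky geometry and matrix integrals*, arXiv:0912.5484.
- [Ch] Yu. Chekanov, *Differential algebra of Legendrian links*, Invent. Math. 150 (2002), 441–483.
- [CL] K. Cieliebak, J. Latschev, *The role of string topology in symplectic field theory*, in New Perspectives and Challenges in Symplectic Field Theory, AMS, 2009.
- [D] M. Dukic, *Extension of Chekanov–Eliashberg algebra using annuli*, arXiv:2409.05856.
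- [EN] T. Ekholm, L. Ng, *Higher genus knot contact homology and recursion for colored HOMFLY-PT polynomials*, arXiv:1803.04011.
- [GS] V. Ginzburg, T. Schedler, *Moyal quantization and stable homology of necklace Lie algebras*, arXiv:math/0605704.
- [N1] L. Ng, *Computable Legendrian invariants*, arXiv:math/0011265.
- [N2] L. Ng, *Rational symplectic field theory for Legendrian knots*, Invent. Math. 182 (2010), arXiv:0806.4598.
- [N3] L. Ng, *An $L_\infty$ structure for Legendrian contact homology*, arXiv:2311.14614.
- [Si] S. Sivek, *A bordered Chekanov–Eliashberg algebra*, J. Topol. 4 (2011).
- [Sw] J. Świątkowski, *On the isotopy of Legendrian knots*, Ann. Global Anal. Geom. 10 (1992).
- [W] M. Wlodek, *Bordered Legendrian rational symplectic field theory*, arXiv:2509.07921.
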